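# Input-sparsity low-rank approximation by column reweighting: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen, Musco and Musco proved that column sampling finds a $(1+\varepsilon)$-optimal rank-$k$ approximation of an $n\times d$ matrix $A$ in time $O(\theta^{-1}\operatorname{nnz}(A))+\tilde O(n^{1+\theta}k^2/\varepsilon^4)$. We give a short proof of this theorem. The sampling probabilities come from $O(1/\theta)$ rounds of multiplicative reweighting, analysed by taking expectations. The approximation guarantee comes from an identity for the difference of two projections. The only non-elementary tool is the standard matrix Chernoff bound, used once.

## 1. The theorem and what is new

Let $A\in\mathbb R^{n\times d}$ have columns $a_1,\dots,a_d$, and let $A_k$ be a best rank-$k$ approximation of $A$. We discard zero columns, so $d\le\operatorname{nnz}(A)$. Put $N=n+d$. As in [CMM17], we use exact real arithmetic, and the thin SVD of an $n\times r$ matrix costs $O(nr\min(n,r))$. A uniform or Gaussian random number costs $O(1)$.

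**Theorem 1.** Fix $\gamma\ge1$. For all $1\le k\le n$ and $\varepsilon,\theta\in(0,1]$, an iterative column sampling algorithm returns $Z\in\mathbb R^{n\times k}$ with orthonormal columns such that, with probability at least $1-N^{-\gamma}$,
$$\|A-ZZ^\top A\|_F^2\le(1+\varepsilon)\|A-A_k\|_F^2 .$$
On every run it takes time
$$O\big(\theta^{-1}\operatorname{nnz}(A)+n^{1+\theta}k^2\varepsilon^{-4}\log^4N\big),$$
with constants depending only on $\gamma$. Every matrix that it factors consists of rescaled columns of $A$. Apart from reading these columns, it accesses $A$ only through $O(1/\theta)$ matrix–vector products.

This is Theorem 1 of [CMM17], including the structure-preserving clause of its restatement in their Section 5.4. They derive the running time assuming that $1/\varepsilon$ and the inverse failure probability are polynomial in $n$. We cover that range and need no assumption on $\varepsilon$.

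### Previous work

Input-sparsity running times were first obtained with sparse random projections [CW13, MM13, NN13]. These mix the columns of $A$. The point of Theorem 1 is that sampling suffices. Its proof in [CMM17] has two substantial parts.

1. **Finding the probabilities.** The algorithm recursively approximates a uniformly random half of the columns. The analysis uses monotonicity of ridge leverage scores, their stability under approximation, and the existence of a coherence-reducing reweighting, which is obtained by a limiting process from [CLM+15]. Every level of the recursion needs both a spectral approximation and preservation of projection costs.

2. **Using the sample.** A spectral approximation and a separate trace estimate are converted into a bound on projection costs. This is done by splitting the spectrum and bounding head, tail and cross terms.

The simplest later treatments I know keep these structures. The kernel version of the recursion in [MM17] still uses the coherence-reducing reweighting. The simplified proofs of projection-cost preservation in [CYD19, MM20] still split the spectrum. There is a short argument starting from a spectral approximation [CD26, Lemma 3.3], but it gives a constant-factor bound for the span of the whole sample, rather than a $(1+\varepsilon)$ bound at rank $k$.

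### What is new

We replace both parts.

1. A reweighting loop replaces the recursion (Lemmas 2–4). **No intermediate sample has to approximate $A$.** The analysis of the loop therefore needs no matrix concentration, no monotonicity theorem and no limiting process. All sample sizes are fixed in advance.

2. The identity $P-P'=(R-P')-(R-P)$, where $R$ projects onto the sum of the ranges of $P$ and $P'$, replaces the spectral splitting (Lemma 6). The trace estimate is not needed for Theorem 1.

To my knowledge both arguments are new, but they build on known ideas. Multiplying the weights of points that a small sample fails to cover is Clarkson's method for linear programming [Cla95]. The exchangeability step in Lemma 3(a) was used for ordinary leverage scores in [CLM+15, Theorem 1]. Probing scores with random vectors is from [SS11], and trading the number of probes against polynomial oversampling is from [LMP13]. Ridge scores appear in [AM15]. The choice of ridge parameter, inequality (2) and a form of Lemma 5 are from [CMM17]. We prove everything we use from these sources.

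## 2. Notation

Projections are orthogonal, $\|\cdot\|$ is the Euclidean or operator norm, and $\preceq$ is the positive semidefinite order. For a matrix $B$ with $n$ rows, define
$$\operatorname{cost}_B(P)=\|(I-P)B\|_F^2,\qquad \operatorname{opt}(B)=\min_P\operatorname{cost}_B(P),\qquad H_B=BB^\top+\frac{\operatorname{opt}(B)}k I .$$
The minimum is over rank-$k$ projections. It is attained by projecting onto the top $k$ left singular vectors, and equals $\|B-B_k\|_F^2$. Fix an optimal projection $P_*$ for $A$.

The *ridge score* of a vector $b$ is $\tau_B(b)=b^\top H_B^+b$ if $b\in\operatorname{range}(H_B)$, and $\tau_B(b)=\infty$ otherwise. By Cauchy–Schwarz and its equality case, for finite $v\ge0$,
$$\tau_B(b)\le v\iff bb^\top\preceq vH_B. \tag{1}$$

If $B$ has columns $b_j$ and nonzero singular values $\sigma_1\ge\sigma_2\ge\cdots$, then
$$\sum_j\tau_B(b_j)=\sum_\ell\frac{\sigma_\ell^2}{\sigma_\ell^2+\operatorname{opt}(B)/k}\le2k. \tag{2}$$
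Indeed, the first $k$ terms are at most $1$ each. The others, if any, total at most $k$, since $\sum_{\ell>k}\sigma_\ell^2=\operatorname{opt}(B)$. We write $\tau_i=\tau_A(a_i)$, which is positive and finite.

Let $p$ be a positive probability vector on $\{1,\dots,d\}$. An *$(s,p)$-sample* is an $n\times s$ matrix $C$ with independent columns, each equal to $a_i/\sqrt{sp_i}$ with probability $p_i$. It satisfies $\mathbb E\,CC^\top=AA^\top$, and so $\mathbb E\operatorname{opt}(C)\le\mathbb E\operatorname{cost}_C(P_*)=\operatorname{opt}(A)$. Hence, for every $p$,
$$\mathbb E\,H_C\preceq H_A. \tag{3}$$

## 3. The algorithm

The positive integers $L,T,m$ are chosen in Section 6. Put $s=8kL$.

1. Let $p^0$ be uniform on $\{1,\dots,d\}$.
2. For $t=0,\dots,T-1$, write $p=p^t$ and $b_i=a_i/\sqrt{sp_i}$, and do the following.
   - Draw an $(s,p)$-sample $C$, and then one Gaussian vector $y\sim\mathcal N(0,H_C^+)$.
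   - **Flag** each $i$ for which $|y^\top b_i|>1$ or $b_i\notin\operatorname{range}(H_C)$.
   - Multiply each flagged $p_i$ by $L$, and normalize to obtain $p^{t+1}$.
3. Let $q=\frac1T\sum_{t<T}p^t$. Draw an $(m,q)$-sample and return its top $k$ left singular vectors as $Z$.

The idea is that little probability mass is flagged in a round, while a column whose probability is far below its score is almost always flagged. The probability of such a column grows quickly, and it cannot exceed $1$.

## 4. The loop finds good probabilities

We first show that a column with a small score still has a small score after it is removed from the matrix.

**Lemma 2.** If $B=[\,C\ \ b\,]$, then $\min\{1,\tau_C(b)\}\le4\tau_B(b)$.

*Proof.* Let $v=\tau_B(b)$. We may assume $v\le1/4$. Let $P$ be optimal for $C$, let $Q=I-P$, and put
$$u=\|QB\|_F^2=\operatorname{opt}(C)+\|Qb\|^2 .$$
Then $u\ge\operatorname{opt}(B)$. By (1),
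$$\|Qb\|^2\le v\|QH_BQ\|\le v\,(u+u/k)\le u/2 .$$
Thus $\operatorname{opt}(C)\ge u/2\ge\operatorname{opt}(B)/2$, which gives
$$H_C\succeq\tfrac12(H_B-bb^\top)\succeq\tfrac12(1-v)H_B\succeq\tfrac14H_B .$$
Therefore $bb^\top\preceq vH_B\preceq4vH_C$, and (1) finishes the proof. ∎

**Lemma 3.** In a round that starts from any positive probability vector $p$:

(a) $\mathbb E\sum_{i\text{ flagged}}p_i\le1/L$.

(b) $\Pr[i\text{ is not flagged}]\le\sqrt{sp_i/\tau_i}$ for every $i$.

*Proof.* Condition on $C$. If $\tau_C(b_i)=\infty$, then $i$ is flagged. Otherwise $y^\top b_i$ is a centred Gaussian with variance $\tau_C(b_i)$. Chebyshev's inequality and the bound $1/2$ on the standard Gaussian density give
$$\Pr[i\text{ flagged}\mid C]\le\min\{1,\tau_C(b_i)\},\qquad \Pr[i\text{ not flagged}\mid C]\le\tau_C(b_i)^{-1/2}. \tag{4}$$
With $1/\infty=0$, these bounds hold in both cases.

(a) Independently of $C$, let $b$ equal $b_i$ with probability $p_i$, and put $B=[\,C\ \ b\,]$. The $s+1$ columns of $B$ are i.i.d., so their scores in $B$ have equal expectations. By (4), Lemma 2 and (2),
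$$\mathbb E\sum_{i\text{ flagged}}p_i\le\mathbb E\min\{1,\tau_C(b)\}\le4\,\mathbb E\,\tau_B(b)\le\frac{8k}{s+1}\le\frac1L .$$

(b) Let $x=H_A^+a_i$, so that $x^\top a_i=x^\top H_Ax=\tau_i$. By (1),
$$\frac1{\tau_C(b_i)}\le\frac{x^\top H_Cx}{(x^\top b_i)^2}=\frac{sp_i}{\tau_i^2}\,x^\top H_Cx .$$
By (3), the right side has expectation at most $sp_i/\tau_i$. Now apply (4) and Jensen's inequality. ∎

**Lemma 4.** Let $K=TsL^2$. Except with probability at most $d^{3/2}(4/L)^{T/2}$, we have $\tau_i\le Kq_i$ for all $i$.

*Proof.* Fix $i$, and call it *light at time $t$* if $p_i^t<\tau_i/(sL^2)$. If $\tau_i>Kq_i$, then $i$ is light at every time $t<T$, because $p_i^t\le Tq_i$.

Condition on the history before round $t$, and suppose that $i$ is light at time $t$. Write $p_i^{t+1}=p_i^t\mu/W$, where $\mu\in\{1,L\}$ is the multiplier applied to $i$ and $W$ is the normalizing sum. Lemma 3 gives
$$\mathbb E\,W\le1+L\cdot\frac1L=2,\qquad \mathbb E\,\mu^{-1}\le\frac1L+\Pr[i\text{ not flagged}]\le\frac2L .$$
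By Cauchy–Schwarz,
$$\mathbb E\,(p_i^{t+1})^{-1/2}\le(p_i^t)^{-1/2}\sqrt{\mathbb E\,W\cdot\mathbb E\,\mu^{-1}}\le(p_i^t)^{-1/2}\sqrt{4/L}.$$

Let $Y_t=(p_i^t)^{-1/2}$ if $i$ is light at all times before $t$, and let $Y_t=0$ otherwise. Then $Y_0=\sqrt d$, and the last display gives $\mathbb E\,Y_{t+1}\le\sqrt{4/L}\;\mathbb E\,Y_t$. If $\tau_i>Kq_i$, then $Y_T=(p_i^T)^{-1/2}\ge1$. By Markov's inequality this has probability at most $\sqrt d\,(4/L)^{T/2}$. Sum over $i$. ∎

## 5. Good probabilities give a good subspace

We use the following standard consequence of [Tro12, Theorem 1.1].

**Matrix Chernoff bound.** Let $X_1,\dots,X_m$ be independent positive semidefinite $r\times r$ matrices with $\|X_j\|\le\rho$ and $\sum_j\mathbb E X_j=I$. For $0<\eta\le1$,
$$\Pr\Big[\big\|\textstyle\sum_jX_j-I\big\|>\eta\Big]\le2r\,e^{-\eta^2/(3\rho)} .$$

**Lemma 5.** Suppose $K\ge1$ and $\tau_i\le Kq_i$ for all $i$. Let $C$ be an $(m,q)$-sample, let $\Delta=CC^\top-AA^\top$, and let $0<\eta\le1$. Except with probability at most $2\operatorname{rank}(A)\,e^{-\eta^2m/(6K)}$,
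$$-\eta H_A\preceq\Delta\preceq\eta H_A. \tag{5}$$

*Proof.* Let $\lambda=\operatorname{opt}(A)/k$. On $\operatorname{range}(A)^\perp$, the matrix $\Delta$ vanishes and $H_A$ acts as $\lambda I$. So we may work inside $\operatorname{range}(A)$, where $H_A$ is invertible. For the columns $c_j$ of $C$, put
$$X_j=H_A^{-1/2}\big(c_jc_j^\top+\tfrac\lambda mI\big)H_A^{-1/2}.$$
Then $\sum_jX_j-I=H_A^{-1/2}\Delta H_A^{-1/2}$ has mean zero, and
$$\|X_j\|\le\max_i\frac{\tau_i}{mq_i}+\frac1m\le\frac{2K}m .$$
Apply the matrix Chernoff bound. ∎

**Lemma 6.** If (5) holds, then all rank-$k$ projections $P,P'$ satisfy
$$|\operatorname{tr}((P-P')\Delta)|\le\eta\big(\operatorname{cost}_A(P)+\operatorname{cost}_A(P')+2\operatorname{opt}(A)\big).$$

*Proof.* Let $R$ project onto $\operatorname{range}(P)+\operatorname{range}(P')$. Then $R-P$ is a projection of rank at most $k$, and $R-P\preceq I-P$. Hence
$$|\operatorname{tr}((R-P)\Delta)|\le\eta\operatorname{tr}((R-P)H_A)\le\eta\big(\operatorname{cost}_A(P)+\operatorname{opt}(A)\big).$$
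The same holds for $P'$, and $P-P'=(R-P')-(R-P)$. ∎

## 6. Proof of Theorem 1

We may assume $\theta\ge1/\log_2N$, since raising $\theta$ to this value lowers $\theta^{-1}$ and leaves $n^\theta\le2$. Choose
$$L=\lceil4N^{\theta/24}\rceil,\qquad T=\Big\lceil\frac{48(\gamma+3)}\theta\Big\rceil,\qquad \eta=\frac\varepsilon5,\qquad m=\Big\lceil\frac{6(\gamma+3)K\ln N}{\eta^2}\Big\rceil,$$
where $K=TsL^2=8kTL^3$.

**Correctness.** By Lemmas 4 and 5, the final sample $C$ satisfies (5) except with probability at most $(d^{3/2}+2d)N^{-\gamma-3}\le N^{-\gamma}$. Assume that it does.

The projection $P=ZZ^\top$ is optimal for $C$, so $\operatorname{tr}((P_*-P)CC^\top)\le0$. By Lemma 6,
$$\operatorname{cost}_A(P)-\operatorname{opt}(A)=\operatorname{tr}((P_*-P)AA^\top)\le\operatorname{tr}((P-P_*)\Delta)\le\eta\big(\operatorname{cost}_A(P)+3\operatorname{opt}(A)\big).$$
Therefore
$$\operatorname{cost}_A(P)\le\frac{1+3\eta}{1-\eta}\operatorname{opt}(A)\le(1+\varepsilon)\operatorname{opt}(A).$$

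**Implementing a round.** Draw the $s$ indices in time $O(d+s)$ by the alias method [Vos91]. Compute the SVD $C=U\Sigma V^\top$ of the round's sample, keeping the nonzero singular values, and read off $\lambda=\operatorname{opt}(C)/k$. Draw $g\sim\mathcal N(0,I_n)$ and put $h=g-UU^\top g$.

- If $\lambda>0$, then $H_C$ is invertible, and we take $y=U(\Sigma^2+\lambda I)^{-1/2}U^\top g+\lambda^{-1/2}h$.
- If $\lambda=0$, we take $y=U\Sigma^{-1}U^\top g$. Almost surely, $b_i\notin\operatorname{range}(H_C)$ exactly when $h^\top a_i\ne0$.

In both cases the flags can be read from $A^\top y$ and $A^\top h$. A round therefore costs $O(\operatorname{nnz}(A)+ns\min(n,s))$, and it accesses $A$ only as the theorem allows.

**Total time.** Since $Ts\le m$, all the rounds and the final SVD together cost
$$O\big(\theta^{-1}\operatorname{nnz}(A)+nm\min(n,m)\big).$$
Write $m=L^3m_0$. Since $T=O(\log N)$, we have $m_0=O(k\varepsilon^{-2}\log^2N)$. Also $L^6=O(N^{\theta/4})$.

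- If $d\le n^4$, then $L^6=O(n^\theta)$, so $nm^2=O(n^{1+\theta}m_0^2)$.
- If $d>n^4$, then $n^3L^6=O(d)$. By the AM–GM inequality, $n^2m\le nm_0^2+n^3L^6=nm_0^2+O(\operatorname{nnz}(A))$.

Either case gives the stated running time. ∎

## 7. Remark: all projection costs are preserved

The proof in [CMM17] passes through the stronger statement that the sample preserves the cost of every rank-$k$ projection. We did not need this, but it follows quickly.

Let $Q=I-P_*$. By (1), $\|Qa_i\|^2\le\tau_i\|QH_AQ\|\le2\tau_i\operatorname{opt}(A)$. If $\operatorname{opt}(A)>0$, apply the Chernoff bound with $r=1$ to the numbers $\|Qc_j\|^2/\operatorname{opt}(A)\le2K/m$. This gives
$$|\operatorname{tr}(Q\Delta)|\le\eta\operatorname{opt}(A),$$
except with additional probability $2N^{-\gamma-3}$. If $\operatorname{opt}(A)=0$, the trace is zero. By Lemma 6, every rank-$k$ projection $P$ then satisfies
$$|\operatorname{cost}_C(P)-\operatorname{cost}_A(P)|=|\operatorname{tr}(Q\Delta)-\operatorname{tr}((P-P_*)\Delta)|\le\eta\big(\operatorname{cost}_A(P)+4\operatorname{opt}(A)\big)\le\varepsilon\operatorname{cost}_A(P).$$
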